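\documentclass[12pt]{amsart}

\def\CC{{\mathbf C}}
\def\PP{{\mathbf P}}
\def\TT{{\mathbf T}}
\def\A{{\mathcal A}}
\def\C{{\mathcal C}}
\def\F{{\mathcal F}}
\def\I{{\mathcal I}}
\def\X{{\mathcal X}}
\def\OO{{\mathcal O}}
\def\Ext{\operatorname{Ext}}
\def\ext{\operatorname{ext}}
\def\Hom{\operatorname{Hom}}
\def\RHom{\operatorname{RHom}}
\def\ch{\operatorname{ch}}
\def\eu{\operatorname{eu}}
\def\vir{{\mathrm{vir}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\begin{document}

\title[Simultaneous Waring decompositions]
{Counting simultaneous Waring decompositions of ternary forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}
For $b\ge2$ and $0\le d_1\le\dots\le d_b$, let $W$ be the space of vectors
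$f=(f_1,\dots,f_b)$ of complex ternary forms of these degrees, and put
$N=\dim W$. A simultaneous Waring decomposition of length $r$ is an unordered sum
\[
f=\sum_{k=1}^r(\lambda_{1k}\,l_k^{d_1},\dots,\lambda_{bk}\,l_k^{d_b}),
\]
with linear forms $l_k$ and scalars $\lambda_{ik}$. To describe these
geometrically, let $H_r$ be the Hilbert scheme of $r$ points on $P=\PP^2$, and put
\[
A_i=d_i+3,\qquad G_i=\OO_P(-A_i),\qquad G=G_1\oplus\dots\oplus G_b .
\]
Serre duality identifies $W$ with $H^2(P,G)$. Let $X$ be the total space of the
vector bundle on $H_r$ with fibers
$\Ext^2(\OO_Z,G)=\bigoplus H^0(\OO_Z(d_i))^\vee$. It has dimension $(b+2)r$, and
there is a natural map $\pi\colon X\to W$. The closure of the image is the cone over
the $r$-th secant variety $\sigma_r$ of the scroll $\PP(\bigoplus\OO_P(d_i))$. Put
\[
\delta_r=\deg\pi\cdot\deg\sigma_r
\]
if $\pi$ is generically finite onto its image, and $\delta_r=0$ otherwise. In the
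\emph{perfect} case $(b+2)r=N$, this is the number of decompositions of length $r$
of a general $f$. Its computation is the ternary case of a question of Angelini,
Galuppi, Mella and Ottaviani \cite[question~2]{AGMO}.

Classically the number is 1 for degrees $(2,2)$ and $(2,3)$, by Weierstrass and
Roberts, and 0 for degrees $(3,3)$, by London; see \cite{AGMO}. That paper proves
that it is 1 for $(3,3,4)$ and at least $\frac12(3m-2)(m-1)+1$ for $(2m,2m+1)$, and
obtains further values numerically. Beorchia and Galuppi \cite{BG} proved that the
number is 1 for no other pair of positive degrees. For $r\le d_1+1$ the map $\pi$
has no base points, and $\delta_r$ is a Segre number of $H_r$; these numbers are
studied in \cite{ES,MOP,GM}. In the perfect case, however, $r$ is quadratic in the
degrees.

We give a formula for $\delta_r$ in a quadratic range. Put $A=A_1$ and
$e=\sum(d_i-d_1)$, and consider the condition
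\begin{equation}\label{range}
r<\rho\,(A-\rho),\quad\text{where }\
\rho=\min\Bigl\{\frac A2,\ 1+\frac{2(A-e)}{b+2}\Bigr\}.
\end{equation}
A \emph{type} consists of nonnegative integers $a_1,\dots,a_b,n_0,\dots,n_b$ such
that, with $a=\sum a_i$,
\begin{equation}\label{type}
2a<A,\qquad r=\sum_{j=0}^b n_j+\sum_i a_iA_i-\sum_{i\le j}a_ia_j .
\end{equation}
A \emph{configuration} of this type consists of subschemes $Z_j\in H_{n_j}$ for
$0\le j\le b$ and effective divisors $D_i\supseteq Z_i$ of degree $a_i$ for
$1\le i\le b$. We associate to it the sheaf $F=F_0\oplus\dots\oplus F_b$, where
\[
F_0=\I_{Z_0}(-D_1-\dots-D_b),\qquad F_i=\I_{Z_i}(D_i)\otimes G_i .
\]
Let $\TT=(\CC^*)^3\times(\CC^*)^b$ act with weights $\xi_0,\xi_1,\xi_2$ on the
coordinates of $P$ and with weight $t_i$ on $G_i$. The finitely many invariant
configurations are called \emph{monomial}. For these, $F$ is equivariant. The Euler
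class $\eu$ of a virtual representation of $\TT$ is the product of its weights,
each raised to its multiplicity.

\begin{thm}\label{thm1}
Assume \eqref{range}. Then the sum
\[
\sum_F \eu\bigl(\chi(F,F)-\chi(G,F)-1\bigr)
\]
over the monomial configurations of all types is a homogeneous polynomial of degree
$N-(b+2)r$ in $\xi$ and $t$. Its value at $\xi=0$, $t=(1,\dots,1)$ is $\delta_r$. In
the perfect case the sum is constant, and equals the number of decompositions of a
general $f$.
\end{thm}

If $b=2$ and $d_2-d_1\le2$, then $\rho=A/2$ and $N<A^2$, so \eqref{range} holds
whenever $4r\le N$. The theorem therefore gives every $\delta_r$ for such pairs. In
particular it answers the question for pencils of plane curves of any degree, and for
the pairs of degrees $(2m,2m+1)$. For $b$ forms of equal degree, \eqref{range} holds
whenever $r\le4N/(b+2)^2$, and it holds for all perfect nets of degree at most 13.
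Perfect cases outside \eqref{range} are not settled here.

The proof embeds $X$ in a moduli space which is proper over $W$ and carries a virtual
class. We show that the boundary has too small an image to contribute, and then
localize. The summands are written out in terms of partitions in \eqref{char}. They
can also be collected into integrals, as follows.

For a given type, let $B=\prod_jH_{n_j}\times\prod_i|\OO_P(a_i)|$. Let $\I_j$ be the
universal ideal sheaves, $h_i$ the hyperplane classes of the linear systems, and
$p\colon B\times P\to B$ the projection. Put $G_0=0$ and
\[
\F_0=\I_0(-a)\otimes\OO(-h_1-\dots-h_b),\qquad
\F_i=\I_i(a_i)\otimes\OO(h_i)\otimes G_i .
\]

\begin{thm}\label{thm2}
Assume \eqref{range}. At $\xi=0$, the polynomial of theorem~\ref{thm1} is the sum
over all types of the $(\CC^*)^b$-equivariant integrals
\[
\int_B\ \prod_{i=1}^b\eu\bigl(\OO(a_i)^{[n_i]}\otimes\OO(h_i)\bigr)
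\prod_{0\le i\ne j\le b}\eu\bigl(\RHom_p(\F_i-G_i,\F_j)\bigr).
\]
\end{thm}

The terms with $a=0$ give the Segre number, and the others are corrections coming
from curves of degree $a<A/2$. In the last section we evaluate the first correction
for pairs in closed form. It recovers the results of Roberts and London.

The method draws on several earlier ones. On a curve, secant spaces through an
extension class correspond to subsheaves of the extension \cite{LN}. On surfaces, the
analogous extensions in a tilted category were used by Arcara and Bertram \cite{AB},
and by Martinez \cite{Mar} to flip secant varieties of Veronese surfaces. Our use of
Bogomolov's inequality is a variant of Reider's \cite{Rei}. The integrals of
theorem~\ref{thm2} are of the kind appearing in Mochizuki's formula for Donaldson
invariants \cite{Moc}. Bott's formula was applied to secant degrees by Ellingsrud and
Str{\o}mme \cite{ES}.

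\begin{notation}
We assume \eqref{range} throughout; note that it implies $4r<A^2$. We write
$V^{[n]}$ for the tautological bundle on $H_n$ of a bundle $V$ on $P$. The symbol
$\chi(\,,\,)$ denotes the alternating sum of the Ext groups, as a virtual
representation when $\TT$ acts and as an integer otherwise.
\end{notation}

\section{Apolar pairs}
Let $K$ be a sheaf on $P$ with $\ch K=(1,0,-r)$ and no nonzero subsheaf of finite
length. Locally $K$ is the cokernel of an injective map $\OO^m\to\OO^{m+1}$, and the
maximal minors define a canonical map $K\to\det K$. Given a trivialization of
$\det K$, this becomes a map
\[
\beta\colon K\to\OO_P .
\]
Its kernel is the torsion subsheaf $T$ of $K$. Its image is $J=\I_{Z_0}(-D)$, where
$Z_0$ is finite and $D$ is the Fitting divisor of $T$. Put $a=\deg D$, and let $Q$ be
the cone of $\beta$.

\begin{defn}
An \emph{apolar pair} is such a sheaf $K$, with trivialized determinant, together
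with a class $\varphi\in\Ext^2(Q,G)$. The restriction of $\varphi$ to $T[1]$ defines
an extension
\begin{equation}\label{ext}
0\to G\to M\to T\to0 .
\end{equation}
The pair is \emph{stable} if $2a<A$ and $M$ is torsion free.
\end{defn}

The pairs with $T=0$ are stable, and they are the points of $X$. For any pair, the map
$\OO_P\to Q$ sends $\varphi$ to a class $f=\pi(K,\varphi)$ in $W$. Let $E_f$ and $C$
be the cones of $f$ and $\varphi$, shifted by $-1$. There are triangles
\[
G[1]\to E_f\to\OO_P,\qquad K\overset{\psi}{\to}E_f\to C,
\]
and the cohomology sheaves of $C$ are $H^{-1}(C)=M$ and $H^0(C)=\OO_P/J$. To give
$\varphi$ is the same as to give $f$ and a lift $\psi$ of $\beta$: in a dg
enhancement, both amount to $f$ and a null-homotopy of $f\circ\beta$.

Let $\C^+$ be the category of sheaves all of whose nonzero torsion free quotients
have slope $>-A/2$. Let $\C^-$ be the category of torsion free sheaves all of whose
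nonzero subsheaves have slope $\le-A/2$. The complexes with $H^0\in\C^+$,
$H^{-1}\in\C^-$ and no other cohomology form a noetherian abelian category $\A$, the
heart of a bounded t-structure \cite[sect.~6]{MS}. It contains every $E_f$.

\begin{lem}\label{stab}
A pair is stable if and only if $K\to E_f\to C$ is a short exact sequence in $\A$.
\end{lem}

\begin{proof}
We have $K\in\C^+$ if and only if $2a<A$. If $C\in\A$, then $M$ is torsion free.
Conversely, if the pair is stable, then by \eqref{ext} a subsheaf of $M$ of rank
$s\ge1$ has degree at most $-sA+a<-sA/2$. Hence $M\in\C^-$ and $C\in\A$.
\end{proof}

\begin{lem}\label{sub}
Let $f\in W$, and let $K\subseteq E_f$ be any subobject in $\A$ with
$\ch K=(1,0,-r)$. Then $K$ is a sheaf with no nonzero subsheaf of finite length, and
the composition $K\to E_f\to\OO_P$ is nonzero.
\end{lem}

\begin{proof}
Put $L=H^{-1}(E_f/K)\in\C^-$. There is an exact sequence
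\[
0\to H^{-1}(K)\to G\to L\to H^0(K)\to\OO_P .
\]
If $H^{-1}(K)$ has rank $s$, its degree is at most $-sA$. The sheaf $H^0(K)\in\C^+$
has the same degree and rank $s+1$. Hence $-sA>-(s+1)A/2$, so $s=0$ and $K$ is a
sheaf.

Suppose that $K\to\OO_P$ is zero, so that $L$ is an extension of $K$ by $G$. Consider
the nonincreasing sequence
\[
\nu=(-A/2,\,-A/2,\,-A_2,\dots,-A_b),
\]
whose sum is $\deg L$. We claim that a torsion free quotient $L'$ of $L$ of rank
$j\le b$ has degree at least the sum of the last $j$ terms of $\nu$. For $j=b$ this
holds because the kernel has rank 1 and $L\in\C^-$. For $j<b$, the image $G'$ of $G$ in
$L'$ has rank $j'=j$ or $j-1$, and its degree is at least the sum of the last $j'$
terms. The sheaf $L'/G'$ is a quotient of $K\in\C^+$. Its degree is therefore $\ge0$
if $j'=j$ and $>-A/2$ if $j'=j-1$. This proves the claim.

It follows that the Harder--Narasimhan slopes $\mu_0,\dots,\mu_b$ of $L$, repeated
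according to rank, are majorized by $\nu$. Bogomolov's inequality for the semistable
factors \cite[thm.~3.4.1]{HL} and convexity now give
\[
\sum_{i=1}^bA_i^2-2r=2\ch_2L\le\sum\mu_j^2\le\frac{A^2}2+\sum_{i=2}^bA_i^2 .
\]
This says $4r\ge A^2$, a contradiction.

Thus $K\to\OO_P$ is nonzero, and its kernel is the torsion subsheaf $T$. The torsion
free sheaf $L$ is an extension of $T$ by $G$. A subsheaf of $T$ of finite length has
no $\Ext^1$ to $G$, so it lifts to $L$ and must be zero.
\end{proof}

\section{The boundary}
A stable pair determines a configuration. Let $M_i$ be the saturation of
$G_1\oplus\dots\oplus G_i$ in $M$. Then $F_i=M_i/M_{i-1}$ is torsion free of rank 1
and contains $G_i$, so $F_i=\I_{Z_i}(D_i)\otimes G_i$ with $Z_i\subseteq D_i$. The
sheaf $T$ is filtered with quotients $T_i=F_i/G_i$. Hence $D=\sum D_i$ and $J=F_0$.
Comparing $\ch_2$ in the relation $[K]=[F]-[G]$ gives \eqref{type}.

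Equation \eqref{type} implies $r\ge a(A-a)$. The function $x(A-x)$ is increasing for
$x\le A/2$, so \eqref{range} gives $a<\rho$, and therefore
\begin{equation}\label{small}
\tfrac12(b+2)(a-1)<A-e .
\end{equation}
There are finitely many types, and $K$ is an iterated extension of $F_0$ and the
$T_i$. So the sheaves $K$ of stable pairs form a bounded family.

\begin{prop}\label{boundary}
The classes $\pi(K,\varphi)$ of the stable pairs with $T\ne0$ lie in a closed subset
of $W$ of dimension less than $(b+2)r$.
\end{prop}

\begin{proof}
Fix a type with $a>0$. We count in turn the parameters for the configuration, for
the inclusion $G\subseteq M$, and for $f$. The configurations form a family of
dimension at most
\begin{equation}\label{one}
\sum_i\tfrac12a_i(a_i+3)+2\sum_{j=0}^bn_j .
\end{equation}

The sheaf $M_i$ is an extension of $T_i$ by $M_{i-1}\oplus G_i$, and the component of
its class in $\Ext^1(T_i,G_i)$ is the class of $F_i$. Given the configuration,
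$G\subseteq M$ therefore depends on at most $\sum_{1\le j<i}\ext^1(T_i,F_j)$
parameters. For $1\le j<i$, put $c=a_j+A_i-A_j\ge0$. Applying $\Hom(-,F_j)$ to
$0\to G_i\to F_i\to T_i\to0$ gives
\[
\ext^1(T_i,F_j)\le\hom(G_i,F_j)-\chi(F_i,F_j)+\ext^2(F_i,F_j).
\]
Here $\hom(G_i,F_j)\le h^0(\OO(c))$ and
$\chi(F_i,F_j)=\chi(\OO(c-a_i))-n_i-n_j$. By Serre duality,
$\ext^2(F_i,F_j)\le h^2(\OO(c-a_i))$. Since
$h^0(\OO(c))-h^0(\OO(c-a_i))\le a_i(c+1)$, the number of parameters is at most
\begin{equation}\label{two}
\sum_{1\le j<i}a_i(a_j+A_i-A_j+1)+(b-1)\sum_{i=1}^bn_i .
\end{equation}

The map $E_f\to C$ induces a map from the triangle $G[1]\to E_f\to\OO_P$ to the
triangle $M[1]\to C\to\OO_P/J$. So the image of $f$ in $\Ext^2(\OO_P,M)$ comes from
$\Ext^2(\OO_P/J,M)$, and $f$ lies in the kernel of
\[
W=\Ext^2(\OO_P,G)\to\Ext^2(J,M).
\]
This map is surjective, since its dual $\Hom(M,J(-3))\to\Hom(G,\OO(-3))$ is
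injective. Moreover $\Hom(J,M)=0$, because $J\in\C^+$ and $M\in\C^-$. The kernel thus
has dimension at most $N-\chi(J,M)$, which equals
\begin{equation}\label{three}
\sum_i\tfrac12(a+a_i)(2A_i-3-a-a_i)+bn_0+\sum_{i=1}^bn_i .
\end{equation}

Add \eqref{one}, \eqref{two} and \eqref{three}, and subtract $(b+2)r$ using
\eqref{type}. All the $n_j$ cancel, and what remains is
\[
R=\frac{a^2}2+\frac{b+1}2\sum_ia_i^2
+\sum_ia_i\Bigl(\sum_{j>i}(A_j-A_i)-A_i+i-1-\frac{3b}2\Bigr).
\]
We have $\sum a_i^2\le a^2$, and the expression in the large parentheses is at most
$e-A-\frac12(b+2)$. Hence
\[
R\le a\bigl(\tfrac12(b+2)(a-1)+e-A\bigr),
\]
which is negative by \eqref{small}.
\end{proof}

\section{The moduli space}
\begin{prop}\label{moduli}
Stable pairs have a moduli space $\X$, an algebraic space of finite type with an action
of $\TT$. It has an equivariant perfect obstruction theory with virtual tangent space
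\begin{equation}\label{tvir}
T^\vir=1-\chi(K,K)+\chi(Q,G)
\end{equation}
of dimension $(b+2)r$. It contains $X$ as an open subset on which the obstructions
vanish.
\end{prop}

\begin{proof}
The sheaves $K$ with trivialized determinant form a derived Artin stack, locally of
finite type, whose tangent complex is the traceless part $\RHom(K,K)_0[1]$
\cite{TV,STV}.

The map $\beta$ is defined in derived families. Indeed, the stack of perfect complexes
of rank 1 and Tor-amplitude $[-1,0]$ is smooth, with an atlas given by the spaces of
$(m+1)\times m$ matrices. On each chart the universal complex is a torsion free sheaf,
by Hilbert--Burch. The minors give the unique map to its determinant which extends
the tautological isomorphism on the locus of line bundles. By uniqueness these maps
descend to the stack, and they pull back to any family.

Apolar pairs are then parameterized by the derived total space of the perfect complex
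$\RHom(Q,G)[2]$. The triangle $K\to\OO_P\to Q$ shows that $\Ext^j(Q,G)=0$ for $j\ge4$.
So the tangent complex of the total space has no cohomology in degrees $>1$. Its class
is \eqref{tvir}, of rank $2r+br$. If $T=0$, then $\RHom(K,K)_0[1]$ and
$\RHom(Q,G)[2]$ are both concentrated in degree 0, and we recover $X$.

Next we check that stability is open. The number $a$ is the degree of the divisorial
part of the zero scheme of $\beta$, so it is upper semicontinuous. The sheaf $M$ never
has a nonzero subsheaf of finite length. At a point of codimension 1, the complex $C$
splits as $M[1]\oplus\OO/J$. Hence $M$ is torsion free if and only if
$H^{-2}(C\otimes^{\mathbf L}k(x))\ne0$ for only finitely many $x\in P$, and this is an
open condition.

Let $\X$ be the classical truncation of the stable locus. It is of finite type by
boundedness. An automorphism of a stable pair is an automorphism $g$ of $K$ with
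$\psi g=\psi$, so $g=1$ by lemma~\ref{stab}. Thus $\X$ is an algebraic space, and the
derived structure gives it the stated obstruction theory. The whole construction is
equivariant.
\end{proof}

\begin{prop}\label{proper}
The map $\pi\colon\X\to W$ is proper.
\end{prop}

\begin{proof}
Let $\Gamma$ be a smooth affine curve, let $0\in\Gamma$ be a point with equation $u$,
and put $U=\Gamma-\{0\}$. Suppose given $f\colon\Gamma\to W$ and a family of stable
pairs over $U$ lying over $f$. We must show that the family extends uniquely.

We use the following results of Abramovich and Polishchuk
\cite[thm.~2.6.1 and sect.~3]{AP}. The category $\A$ induces a noetherian heart
$\A_\Gamma$ in $D^b(\Gamma\times P)$, which is local on $\Gamma$. Restriction
$\A_\Gamma\to\A_U$ is exact and essentially surjective. A complex whose derived fibers
at all closed points lie in $\A$ belongs to $\A_\Gamma$. The derived fiber at 0 of an
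object of $\A_\Gamma$ lies in $\A$ if and only if $u$ acts on the object as a
monomorphism.

By lemma~\ref{stab}, the given family defines a subobject $K_U$ of $E_f|_U$ in $\A_U$.
Extend $K_U$ to an object of $\A_\Gamma$. After multiplication by a power of $u$, the
inclusion extends to a map to $E_f$. Let $K\subseteq E_f$ be the $u$-saturation of the
image, which exists because $\A_\Gamma$ is noetherian. Then $K$ is the unique subobject
restricting to $K_U$ such that $u$ is a monomorphism on $E_f/K$. Any extension of the
family must have this subobject, which proves uniqueness.

The fibers at 0 of $K$, $E_f$ and $E_f/K$ form a short exact sequence in $\A$. By
lemma~\ref{sub}, $K$ is a flat family of sheaves with no nonzero subsheaves of finite
length, and the composition $\gamma\colon K\to E_f\to\OO$ is nonzero on the fiber at 0.
The line bundle $\det K$ comes from $\Gamma$. Near 0, the given trivialization over $U$
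is $u^m$ times one which extends across 0. If $\beta$ denotes the canonical map for the
latter, then $\gamma=u^m\beta$ over $U$. Both $\gamma$ and $\beta$ are nonzero on the
fiber at 0, so $m=0$. Thus the trivialization extends, and $K\to E_f$ is a lift of
$\beta$. The resulting pair at 0 is stable by lemma~\ref{stab}.
\end{proof}

Let $\overline X$ be the closure of $X$ in $\X$. The equivariant classes $[\X]^\vir$
and $[\overline X]$ agree on $X$, so their difference comes from $\X-X$. By
proposition~\ref{boundary}, the image of $\X-X$ has dimension less than $(b+2)r$, so its
equivariant Chow group in that dimension is zero. We conclude that
\begin{equation}\label{push}
\pi_*[\X]^\vir=\pi_*[\overline X]\quad\text{in }A^*_\TT(W)=\mathbf Z[\xi,t].
\end{equation}
This class is homogeneous of degree $N-(b+2)r$. Setting $\xi=0$ and $t=(1,\dots,1)$
takes the class of a cone in $W$ to its degree, so it takes \eqref{push} to $\delta_r$.

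\section{The fixed points}
\begin{lem}\label{fixed}
The fixed scheme $\X^\TT$ is finite and reduced. Its points correspond to the monomial
configurations, and at each of them $[K]=[F]-[G]$ equivariantly.
\end{lem}

\begin{proof}
Consider first a family of stable pairs fixed by $(\CC^*)^b$. Since there are no
automorphisms, this group acts on $K$, preserving $\beta$ and $\varphi$. On each fiber
$M$ is torsion free and generically equal to $G$. So only the weights $t_1,\dots,t_b$
occur in $M$, and hence in $T$. The parts of $K$ of nonzero weight are killed by
$\beta$. Thus
\[
K=F_0\oplus T_1\oplus\dots\oplus T_b,
\]
where $T_i$ has weight $t_i$, and $F_0$ is a flat family of torsion free sheaves of rank
1 and weight 0.

An invariant class $\varphi$ is just a collection of extensions
$0\to G_i\to F_i\to T_i\to0$. By stability the $F_i$ are flat families of torsion free
sheaves of rank 1, hence twisted ideal sheaves. The maps $G_i\to F_i$ define relative
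divisors $D_i\supseteq Z_i$, and $\beta$ identifies $F_0$ with
$\I_{Z_0}(-\sum D_i)$. Conversely, a family of configurations gives a fixed family of
stable pairs by these formulas.

The fixed scheme of $(\CC^*)^b$ is therefore the disjoint union, over all types, of the
closed subschemes of $B$ defined by $Z_i\subseteq D_i$. The variety $B$ is smooth, and
$(\CC^*)^3$ acts on it with isolated fixed points. The lemma follows.
\end{proof}

We can now prove theorem~\ref{thm1}. At a fixed point, put $\Theta=\chi(F-G,F)-1$. Since
$\chi(Q,G)=W-\chi(K,G)$, equation \eqref{tvir} becomes $T^\vir=W-\Theta$. Let the
monomial $s_i$ be the equation of $D_i$, regarded as a character. The tangent space of
$H_{n_j}$ at $Z_j$ is $1-\chi(F_j,F_j)$, and that of $|\OO(a_i)|$ at $D_i$ is
$H^0(\OO(a_i))s_i^{-1}-1$. This gives
\begin{equation}\label{theta}
\Theta=-TB+\sum_{i=1}^bH^0(\OO_{Z_i}(a_i))\,s_i^{-1}
+\sum_{0\le i\ne j\le b}\chi(F_i-G_i,F_j).
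\end{equation}
The $i$-th term of the middle sum contains the trivial character precisely when $s_i$
does not vanish on $Z_i$. The terms of the last sum have weight $t_j-t_i\ne0$ under
$(\CC^*)^b$, where $t_0=0$. So the trivial character does not occur in $T^\vir$. As the
fixed scheme is reduced and finite, the tangent space has no invariant part, and hence
neither has the obstruction space.

The virtual localization formula \cite{GP}, which needs no global embedding by
\cite[thm.~D]{AKLPR}, now reads $[\X]^\vir=\sum_x[x]/\eu(T_x^\vir)$, with the sum over
the fixed points. All of these lie over the origin of $W$, whose class is $\eu(W)$. Hence
\[
\pi_*[\X]^\vir=\sum_F\frac{\eu(W)}{\eu(W-\Theta)}=\sum_F\eu(\Theta),
\]
and theorem~\ref{thm1} follows from \eqref{push}.

For theorem~\ref{thm2}, lift the integrals to $\TT$-equivariant ones and apply Bott's
formula on $B$. A fixed point with some $Z_i\not\subseteq D_i$ contributes zero, because
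of the trivial character just noted. By \eqref{theta}, every other fixed point
contributes $\eu(\Theta)$. Setting $\xi=0$ in the integrals gives the theorem.

The representation $\Theta$ is computed as follows. Let $x_0,x_1,x_2$ be the characters
with weights $\xi_k$, and $\theta_i$ those with weights $t_i$. At the $k$-th coordinate
point of $P$, let $v_k,w_k$ be the two local coordinates $x_l/x_k$. The monomials outside
the ideal of $Z_j$ at that point form a partition $\lambda_{jk}$. Put
\begin{gather*}
I_{jk}=1-(1-v_k)(1-w_k)\sum_{(m,n)\in\lambda_{jk}}v_k^mw_k^n,\qquad
G^{(k)}=\sum_i\theta_i\,x_k^{-A_i},\\
F^{(k)}=s_1\cdots s_b\,x_k^{-a}I_{0k}+\sum_i\theta_i\,s_i^{-1}x_k^{a_i-A_i}I_{ik}.
\end{gather*}
If a bar denotes inversion of all characters, the Lefschetz formula gives
\begin{equation}\label{char}
\Theta=-1+\sum_{k=0}^2
\frac{\overline{(F^{(k)}-G^{(k)})}\;F^{(k)}}{(1-v_k)(1-w_k)} .
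\end{equation}

\section{The case $r=d_1+2$}
Let $b=2$ and $(d_1,d_2)=(d,d+e)$ with $e\le2$. The types with $a=0$ contribute the Segre
number
\[
S_r=\int_{H_r}s_{2r}\bigl(\OO(d_1)^{[r]}\oplus\OO(d_2)^{[r]}\bigr).
\]
Its generating series is given in \cite[thms.~1 and 2]{MOP}, in terms of variables $t$
and $y$ related by $t=y(1+y)^2/\Delta$, where $\Delta=1-4y-6y^2-4y^3+y^4$. Taking the
residue in $y$ shows that $S_r$ is the coefficient of $y^r$ in
\[
\frac{(1-y)^{\kappa+1}(1-y^3)^{\kappa}(1+y^2)^{7-e^2}(1+4y+y^2)^{11}}
{(1+y)^{3d_1+3d_2+2r+28}\;\Delta^{N-4r+1}},
\]
with $\kappa=d_1^2-d_1d_2+d_2^2+3d_1+3d_2+12-3r$. The first correction occurs for $r=d+2$.

\begin{prop}
The difference $\delta_{d+2}-S_{d+2}$ is $(-1)^{d+1}$ times the coefficient of $h^2$ in
\[
\begin{cases}
\bigl(2d+3+(d+3)^2h\bigr)(1+2h)^{d^2+2d+2}(1+h)^{-3d-7}&\text{if }e=0,\\
(1+2h)^{d^2+2d+3}(1+h)^{-2d-5}&\text{if }e=1,\\
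-h\,(1+2h)^{d^2+2d+3}(1+h)^{-d-3}&\text{if }e=2.
\end{cases}
\]
\end{prop}

\begin{proof}
Condition \eqref{range} holds, since $4(A-1)<A^2$. The types with $a>0$ have all $n_j=0$,
and $(a_1,a_2)$ is $(1,0)$ or, if $e=0$, also $(0,1)$. For $(1,0)$ the variety $B$ is the
dual plane, with hyperplane class $h$. Put
\[
g(t)=(t+2h)^{d^2+2d+3}(t+h)^{-\binom{d+4}2},\qquad
q(t)=(t+h)^{\binom{d+e+1}2}.
\]
In theorem~\ref{thm2}, the factors with $(i,j)=(0,1)$ and $(1,0)$ together give
$(-1)^{d+1}g(t_1)$. The factor $(0,2)$ is $q(t_2)$, the factor $(1,2)$ is
\[
(t_2-t_1-h)^{e(e-1)/2}\,(t_2-t_1)^{-(e-1)(e-2)/2},
\]
and the remaining factors are 1. For $e=1,2$ we may put $t_1=t_2=1$. For $e=0$ we first add
the term with $t_1$ and $t_2$ interchanged; the limit of the sum is
$(-1)^{d+1}(gq'-g'q)(1)$.
\end{proof}

Some values are as follows.
\[
\begin{array}{c|c|r|r|r}
(d_1,d_2)&r&S_r&\text{correction}&\delta_r\\ \hline
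(2,3)&4&68&-67&1\\
(3,3)&5&-1872&1872&0\\
(3,4)&5&348&282&630\\
(4,4)&6&11969&-7139&4830
\end{array}
\]
The first two rows are perfect cases. They say that a general conic and cubic have exactly
one decomposition of length 4, and that two general cubics have none of length 5.

Condition \eqref{range} was used twice: through Bogomolov's inequality in
lemma~\ref{sub}, and through \eqref{small} in proposition~\ref{boundary}. Both arguments
fail for perfect nets of large degree. Can $\X$ be modified so as to count decompositions
in those cases as well?

\end{document}
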